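\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}

\title{On the generic spectrum of magnetic and Riemannian Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eigenvalues of Hermitian matrices collide on sets whose codimensions were computed by von Neumann and Wigner, and Arnold conjectured that natural families of differential operators behave in the same way. We prove this, up to an unavoidable set of infinite codimension, for Dirac operators on closed connected spin manifolds of any dimension $n\geq3$. The parameter is either the magnetic potential, the metric being fixed and arbitrary, or the metric. In particular, for a generic potential and for a generic metric, all nonzero eigenvalues are simple, their eigenspinors vanish nowhere, and the only zero modes are those forced by the index theorem.
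\end{abstract}

\maketitle

\section{Introduction}

A relativistic charged particle of spin $\frac12$ in a magnetic potential $\eta$ is governed by the \emph{magnetic Dirac operator} $D^\eta=D+i\eta\,\cdot$. Much recent work concerns the size a potential must have in order to create a zero mode, see \cite{FL,WZ} and the references therein. On closed spin manifolds, Branding, Ginoux and Habib \cite{BGH} estimate the smallest eigenvalue of $D^\eta$, study the direction in which a small field moves it, and compute the spectrum for special fields on round three-spheres and flat tori. These examples have large multiplicities and many eigenvalue crossings. It is natural to ask in which ways a magnetic field can move and split an eigenvalue on an arbitrary manifold, and how rare zero modes and crossings are.

For matrices the answer is due to von Neumann and Wigner \cite{vNW}. Arnold \cite{Arnold} conjectured that it carries over to natural families of differential operators. In the formulation of Colin de Verdi\`ere \cite{CdV}, this asks that the first variation of the operator, compressed to an eigenspace, can be any endomorphism compatible with the symmetries of the family. For the Laplace--Beltrami operator, generic simplicity is Uhlenbeck's theorem \cite{Uhlenbeck}, and Greilhuber and Kepplinger \cite{GK} proved Arnold's property outside a set of infinite codimension.

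Less has been available for Dirac operators. For a fixed metric and a generic connection, the absence of zero modes other than those forced by the index was studied by Anghel \cite{Anghel} and Maier \cite{Maier}, with positive answers in dimensions at most four. On $\RR^3$, Elton \cite{Elton} showed that the potentials with $k$ zero modes have the expected codimension $k^2$ for $k\leq2$, and codimension at least $2k-1$ in general. For generic metrics, the kernel is minimal in all dimensions by the surgery theorem of Ammann, Dahl and Humbert \cite{ADH1,ADH2}, and Ammann and Dahl \cite{AD} recently proved that the metrics with minimal kernel form a connected set in dimensions two and four. Generic simplicity of the nonzero eigenvalues was proved by Dahl \cite{Dahl1} in dimension three, and he suggested in \cite[Sec.~1]{Dahl2} that it holds in general. Hermann \cite{Hermann} showed that the corresponding eigenspinors generically have no zeros in dimensions two and three. To our knowledge, the last two questions were open for $n\geq4$, and the question on generic connections for $n\geq5$.

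In this article, we prove Arnold's property for Dirac operators outside a set of infinite codimension, in every dimension $n\geq3$, both for connections and for metrics. This has the following consequences.
\begin{itemize}
\item For every metric and a generic $\eta$, the nonzero eigenvalues of $D^\eta$ are simple and $\dim\ker D^\eta=|\hat A(M)|$. A nonzero eigenvalue of multiplicity $k$ requires $k^2-1$ parameters. In odd dimensions, $k$ zero modes require $k^2$ parameters.
\item For a generic metric, the nonzero eigenvalues of $D$ are simple (over the quaternions if $n\equiv2,3,4$ mod $8$). They do not cross along generic paths of metrics.
\item The metrics with minimal kernel form a connected set if $n\equiv2,4,5,6$ mod $8$, and also whenever the index is nonzero. For $n=4$ this set is $(2|\hat A(M)|+2)$-connected.
\end{itemize}
The same argument shows that eigenspinors with nonzero eigenvalue generically vanish nowhere. All perturbations can be confined to an arbitrarily small open set.

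The difficulty in high dimensions is that the first variation only sees the current, or the energy-momentum tensor, of a pair of eigenspinors. This is a very small part of their tensor product. We therefore differentiate the condition that this part vanishes, in rapidly oscillating directions. Either the derivative has infinite rank, or a further part of the tensor product vanishes, and then we differentiate again. The strategy of differentiating the degeneracy relation follows \cite{GK}. Testing with oscillating functions is an idea of Henry \cite{Henry}, and a related symbol argument for generic connections appears in \cite{CL}. What is new is the iteration through the whole Clifford algebra, together with the final step in which all derivatives of the tensor product are shown to vanish.

The plan of the article is as follows. Section \ref{s:review} reviews the variation formulas and the symmetries. The main result, Theorem \ref{t:main}, is stated and proved in Section \ref{s:trans}. Its consequences for multiplicities and zero modes are drawn in Section \ref{s:mult}, see Theorem \ref{t:strata} and Corollaries \ref{c:simple} and \ref{c:minimal}. Section \ref{s:zeros} deals with zeros of eigenspinors. In Section \ref{s:ex} we return to the sphere and the torus, which show that the exceptional set cannot be dispensed with, and we explain why surfaces must be excluded.

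\section{Review on Dirac operators and their variations}\label{s:review}

In this section, we fix the setting and collect standard facts, for which we refer to \cite{BG,Friedrich,LM}.

Let $M$ be a closed connected spin manifold of dimension $n\geq3$ and let $U\subset M$ be a nonempty open set, possibly $U=M$. We treat two spaces $\cP$ of parameters at the same time, both with the $C^\infty$ topology.
\begin{itemize}
\item[(A)] A metric $g$ and a Hermitian vector bundle $E$ are fixed. The space $\cP$ consists of the unitary connections on $E$ that agree with a given one outside $U$, and $D_p$ is the twisted Dirac operator on $S=\Sigma M\otimes E$.
\item[(B)] The space $\cP$ consists of the metrics that agree with a given one outside $U$, and $D_p$ is the Dirac operator on the complex spinor bundle $S=\Sigma M$.
\end{itemize}
The magnetic Dirac operator is the case of (A) in which $E$ is the trivial line bundle with connection $d+i\eta$. In (A) the splitting $S=\Sigma M\otimes E$ is only used locally, so spin$^c$ Dirac operators are covered as well. In both cases $\cP$ is a convex open subset of a separable affine Fr\'echet space. Hence it is a second countable Baire space. A map on $\cP$ is called smooth if it is continuous and has continuous directional derivatives of all orders.

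We identify vectors with one-forms and omit the dot in Clifford products, so that $XY+YX=-2g(X,Y)$. For an orthonormal frame $(e_j)$, the monomial $e_I$ is Hermitian if $|I|\equiv0,3$ mod $4$ and skew-Hermitian otherwise. If $n$ is even, the monomials form an orthogonal basis of $\End(\Sigma_xM)$. If $n$ is odd, those of odd degree do, and each monomial is a nonzero multiple of the complementary one. We write $\tr_\Sigma$ for the partial trace over $\Sigma_xM$, and $\varphi\otimes\chi^*=\langle\,\cdot\,,\chi\rangle\varphi$.

Let $Q(v)$ be the derivative of $D_p$ in the direction $v$. In case (A), $v$ is a one-form with values in the Hermitian endomorphisms of $E$, the connection varies by $iv$, and $Q(v)=iv$. In case (B), $v$ is a symmetric two-tensor. We identify spinors for nearby metrics as in \cite{BG} and include the square root of the volume density, so that the identification is unitary. The variations of the spin connection and of the operator are then
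\begin{equation}\label{eq:BG}
\dot\nabla_X=\frac14\sum_{j\neq k}(\nabla_{e_j}v)(e_k,X)\,e_je_k,\qquad
Q(v)=-\frac12\sum_jv(e_j)\nabla_{e_j}-\frac14\operatorname{div}v .
\end{equation}
The first formula will only be used for trace-free $v$, where the density plays no role.

By the \emph{symmetries} we mean the following parallel isometries of $S$. If $n$ is even, the complex volume element $\omega$ is a symmetry, and it anticommutes with vectors. In case (B) there is also an antilinear symmetry $J$. It anticommutes with vectors if $n\equiv1$ mod $4$, and otherwise we choose it to commute with them. We have $J^2=1$ for $n\equiv0,1,6,7$ and $J^2=-1$ for $n\equiv2,3,4,5$ mod $8$. Moreover $J\omega=\omega J$ for $n\equiv0$ and $J\omega=-\omega J$ for $n\equiv2$ mod $4$.

Let $K=\ker(D_p-\lambda)$. We denote by $P$ the orthogonal projection onto $K$, and by $R$ the operator equal to $(D_p-\lambda)^{-1}$ on $K^\perp$ and to $0$ on $K$. A Hermitian operator is called \emph{$\lambda$-admissible} if it commutes with the symmetries that commute with $D_p$ and, in case $\lambda=0$, anticommutes with the others. Let $\cS(K)$ be the real vector space of $\lambda$-admissible endomorphisms of $K$. The eigenvalue $\lambda$ is called \emph{transversal} if the linear map
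\[
T_p\cP\longrightarrow\cS(K),\qquad v\longmapsto PQ(v)P,
\]
is onto. This is Arnold's property.

The multiplicity $k$ of $\lambda$ is the dimension of $K$. It is counted over the quaternions in case (B) if $J^2=-1$ and $JK=K$, and over $\CC$ otherwise. For $n$ even and $\lambda=0$, let $k^\pm$ be the dimensions of the $\pm1$-eigenspaces $K^\pm$ of $\omega$, with the same convention. The dimension of $\cS(K)$ is given by the two middle columns of the following table.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c|c}
 &\lambda\neq0&\lambda=0&\nu\\ \hline
\text{(A), $n$ odd}&k^2&k^2&1\\
\text{(A), $n$ even}&k^2&2k^+k^-&2|\ind D_p^+|+2\\ \hline
\text{(B), }n\equiv0\ (8)&k(k+1)/2&k^+k^-&|\hat A(M)|+1\\
\text{(B), }n\equiv1\ (8)&k^2&k(k-1)/2&1+2\alpha\\
\text{(B), }n\equiv2\ (8)&k(2k-1)&k(k-1)&2+4\alpha\\
\text{(B), }n\equiv3\ (8)&k(2k-1)&k(2k-1)&1\\
\text{(B), }n\equiv4\ (8)&k(2k-1)&4k^+k^-&2|\hat A(M)|+4\\
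\text{(B), }n\equiv5\ (8)&k^2&k(2k+1)&3\\
\text{(B), }n\equiv6\ (8)&k(k+1)/2&k^+(k^++1)&2\\
\text{(B), }n\equiv7\ (8)&k(k+1)/2&k(k+1)/2&1
\end{array}
\end{equation}
Indeed, if no anticommutation is required, $\cS(K)$ consists of the real, complex or quaternionic Hermitian matrices. Otherwise $\lambda=0$. In (A), and in (B) with $n\equiv0$ mod $4$, an element $c\in\cS(K)$ is then a linear map $K^+\to K^-$ over the relevant field. In (B) with $n\equiv1$ mod $4$, the map $ic$ is skew-Hermitian and commutes with $J$. In (B) with $n\equiv2$ mod $4$, $c$ corresponds to the complex bilinear form $\langle c\varphi,J\psi\rangle$ on $K^+$, which is symmetric if $J^2=1$ and skew if $J^2=-1$.

The index theorem fixes $k^+-k^-$. In case (B) with $n\equiv1,2$ mod $8$, it also fixes the parity $\alpha\in\{0,1\}$ of the multiplicity of $0$. We call the kernel \emph{minimal} if it is as small as these constraints allow. By the table, this happens exactly when $\cS(\ker D_p)=0$. The number $\nu$ in the last column is the least value of $\dim\cS(\ker D_p)$ that the constraints allow for a nonminimal kernel.

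Let $K_0$ be the eigenspace of $D_{p_0}$ for an eigenvalue $\lambda_0$, and choose a small interval centred at $\lambda_0$. For $p$ near $p_0$, the spectral projection $P_p$ of this interval has constant rank, and its integral kernel depends smoothly on $p$. So does the isometry
\begin{equation}\label{eq:chart}
V_p=P_p\big(P_{p_0}P_pP_{p_0}|_{K_0}\big)^{-1/2}\colon K_0\longrightarrow\operatorname{im}P_p ,
\end{equation}
which commutes with the symmetries preserving $K_0$. At any $p$ for which $\operatorname{im}P_p$ is a single eigenspace, we have
\begin{equation}\label{eq:Pdot}
\dot P=-RQ(v)P-PQ(v)R .
\end{equation}

Finally, we say that $Z\subset\cP$ has \emph{codimension at least $N$} if it is covered by countably many sets $\pi(F^{-1}(0))$. Here $F$ is a smooth map with surjective differential from an open subset of some $\cP\times\RR^d$ to $\RR^{d+N}$, and $\pi$ is the projection to $\cP$. If this holds for all $N$, then $Z$ has \emph{infinite codimension}. Both properties are stable under countable unions. Their meaning is explained by the following standard lemma.

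\begin{lemma}\label{l:sard}
Let $Z$ have codimension at least $N$, and let $Y$ be a compact manifold, possibly with boundary, with $\dim Y<N$. Then the smooth maps $Y\to\cP$ that avoid $Z$ form a residual set.
\end{lemma}

\begin{proof}
By second countability it suffices to avoid $\pi(Z')$, where $Z'\subset F^{-1}(0)$ is closed in $\cP\times\RR^d$, has bounded projection to $\RR^d$, and $dF|_{L\times\RR^d}$ is onto along $Z'$ for a fixed finite-dimensional space $L$ of variations. The set $\pi(Z')$ is closed, so avoiding it is an open condition. Given a family $t\mapsto p(t)$, consider the triples $(t,v,w)\in Y\times L\times\RR^d$ at which $F(p(t)+v,w)=0$ and the differential in $(v,w)$ is onto. They form a manifold of dimension $\dim Y+\dim L-N<\dim L$. Hence $p(\cdot)+v$ avoids $\pi(Z')$ for almost all small $v\in L$.
\end{proof}

\section{Transversality for the Dirac operator}\label{s:trans}

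In this section, we prove our main result.

\begin{theorem}[Arnold transversality]\label{t:main}
Let $M$ be a closed connected spin manifold of dimension $n\geq3$. In both cases {\rm(A)} and {\rm(B)}, the set
\[
\cE=\{p\in\cP\mid D_p\text{ has an eigenvalue that is not transversal}\}
\]
has infinite codimension.
\end{theorem}

We deduce it from a local statement, which will be used again in Section \ref{s:zeros}. Let $\Omega\subset U$ be an open ball. A \emph{test family} consists of finitely many smooth sections $\varphi_b,\chi_b$ of $S|_\Omega$ that depend smoothly on a point $(p,w)$ of an open subset of $\cP\times\RR^d$. It defines a Hermitian kernel
\[
C(x,y)=\sum_b\big(\varphi_b(x)\otimes\chi_b(y)^*+\chi_b(x)\otimes\varphi_b(y)^*\big),\qquad x,y\in\Omega .
\]
We call $(p,w)$ \emph{degenerate} if there is an eigenvalue $\lambda$ of $D_p$ such that the following conditions hold at $(p,w)$. In them, $v$ ranges over the variations of $p$ with compact support in $\Omega$.
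\begin{enumerate}
\item[(D1)] Each $\psi\in\{\varphi_b,\chi_b\}$ solves $D_p\psi=\lambda\psi$ in $\Omega$. Its derivative in the direction $v$ is $-RQ(v)\psi$, up to a linear map of finite rank applied to $v$.
\item[(D2)] The kernel $C$ is $\lambda$-admissible and does not vanish identically.
\item[(D3)] $\sum_b\re\int_\Omega\langle Q(v)\varphi_b,\chi_b\rangle\,d\mu_g=0$ for all $v$.
\end{enumerate}

\begin{proposition}\label{p:key}
The degenerate points of a test family project to a subset of $\cP$ of infinite codimension.
\end{proposition}

The last step of the proof needs an algebraic lemma. Let $H^r_m$ be the space of closed and coclosed complex $r$-forms on $\RR^n$ whose coefficients are homogeneous polynomials of degree $m\geq1$. Clearly $H^0_m=H^n_m=0$. We use the known fact that $H^1_m,\dots,H^{n-1}_m$ are irreducible and pairwise inequivalent representations of $\mathrm O(n)$, see \cite{Homma,DLS}. They correspond to the Young diagrams $(m+1,1^{r-1})$. We identify the complex Clifford algebra $\Cl_n$ with the exterior algebra, and denote commutators and anticommutators by $[\,,]$ and $\{\,,\}$.

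\begin{lemma}\label{l:algebra}
Let $n\geq3$, and let $f\colon\RR^n\to\Cl_n$ be a homogeneous polynomial of degree $m\geq1$ with
\begin{equation}\label{eq:monogenic}
\sum_je_j\,\partial_jf=\sum_j(\partial_jf)\,e_j=0 .
\end{equation}
Either set $q_a=f$ and $l=m$, or set $q_a=\partial_af$ and $l=m-1$. Assume that
\begin{equation}\label{eq:symbol}
\begin{cases}
\{\xi a,q_a(\xi)\}=0&\text{if $l$ is even,}\\
l\,[\xi a,q_a(\xi)]+2(\partial_aq_a)(\xi)=0&\text{if $l$ is odd,}
\end{cases}
\end{equation}
for all unit vectors $\xi\in\RR^n$ and all $a\in\CC^n$ with $\sum a_j\xi_j=\sum a_j^2=0$. Then $f=0$.
\end{lemma}

\begin{proof}
Let $f_r$ be the part of $f$ of form degree $r$. Equations \eqref{eq:monogenic} read $df_{r-1}\pm\delta f_{r+1}=0$ for all $r$, that is, $f\in\bigoplus_rH^r_m$. The solutions of \eqref{eq:symbol} in this sum form an $\mathrm O(n)$-invariant subspace, which is therefore the sum of some of the $H^r_m$. So it suffices to find, for $1\leq r\leq n-1$, one element of $H^r_m$ that violates \eqref{eq:symbol}. Multiplication by $e_1\cdots e_n$ maps $H^r_m$ onto $H^{n-r}_m$ and commutes with $\xi a$. We may thus assume $r\leq n/2$. Take
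\[
f=\zeta^m\beta\in H^r_m,\qquad\zeta(z)=z_1+iz_2,\qquad\beta=(e_1+ie_2)\cdots(e_{2r-1}+ie_{2r}),
\]
together with $\xi=e_1$ and $a=e_2+ie_3$. Then $\zeta(\xi)=1$, $\zeta(a)=i$, and $q_a$ is a nonzero multiple of $\zeta^l\beta$.

If $l$ is odd, \eqref{eq:symbol} says that $[\xi a,\beta]=-2i\beta$. This is impossible, because $(\xi a)^2=0$ and so $[\xi a,\cdot\,]$ is nilpotent. If $l$ is even, we use that $e_1e_2$ anticommutes with $\beta$. This gives $\{\xi a,\beta\}=2ie_1e_3\beta'$, where $\beta'$ is the sum of those terms of $\beta$ that contain both or neither of $e_1,e_3$. Since $e_2e_4\cdots e_{2r}$ occurs in $\beta'$, the result is not zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Write $C_0(x)=C(x,x)$. Let $T_X$ be the covariant derivative of $C$ in the first variable in the direction $X$, restricted to the diagonal, and put $T_j=T_{e_j}$. At a degenerate point,
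\begin{equation}\label{eq:traceT}
\sum_je_jT_j=\lambda C_0 .
\end{equation}

\emph{Step 1. Reduction to derivatives of finite rank.}
We consider finitely many functions of an orthonormal frame over $\Omega$, of either orientation, and call them \emph{observables}. In both cases we take
\[
O_r=\tr_\Sigma(e_1\cdots e_rC_0),\qquad0\leq r\leq n .
\]
In case (A) they have values in $\End(E)$. In case (B) we add
\[
O'=\re\tr(e_1T_2+e_2T_1),\qquad
O''_r=\re\tr\big(e_5\cdots e_{r+4}\,e_1(e_4T_3+e_3T_4)\big),\quad0\leq r\leq n-4 .
\]
Frames for different metrics are compared by Gram--Schmidt orthonormalisation. The observables then depend smoothly on $(p,w)$. Where an observable vanishes on all frames, its derivative does not depend on how the frames are moved with the metric.

Suppose that at some point $(p,w)$ an observable vanishes on all frames and its derivative with respect to $p$ has infinite rank. For any $N$, we can then find $d+N$ real components of its values, at suitable frames, whose differentials are linearly independent. Near $(p,w)$ they define a submersion to $\RR^{d+N}$ that vanishes wherever the observable vanishes identically. By second countability, the set of all such $(p,w)$ projects to a set of infinite codimension.

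It remains to show that there is no degenerate point with the following property:
\begin{equation}\label{eq:rigid}
\text{every observable that vanishes identically has a derivative of finite rank.}
\end{equation}
Assume that $(p,w)$ is such a point, and write $D=D_p$.

\emph{Step 2. Oscillating variations.}
Fix $x_0\in\Omega$ and a unit vector $\xi\in T_{x_0}M$. In normal coordinates at $x_0$, let $\theta(x)=\langle\xi,x\rangle$. Clifford multiplication $\sigma=i\,d\theta$ is invertible in the chart, and $\sigma^{-1}=i\xi$ at $x_0$. We use real variations $v$ with compact support in a small neighbourhood of $x_0$, of the following kind.

In case (A), $v$ is a scalar one-form, and $a=v(x_0)$ is any vector orthogonal to $\xi$. In case (B), $v$ is trace-free, $v(d\theta)=0$ everywhere, and $\nabla v=0$ at $x_0$. Any trace-free symmetric tensor at $x_0$ that annihilates $\xi$ occurs as $v(x_0)$. Indeed, extend it with constant coefficients, project it onto the trace-free tensors on $d\theta^\perp$, cut it off, and note that $\nabla d\theta=0$ at $x_0$.

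We extend all derivatives complex linearly in the variation and evaluate them on $v_\eps=e^{i\theta/\eps}v$. In both cases $Q(v_\eps)=e^{i\theta/\eps}Q(v)$. For a smooth section $u$ with compact support in the chart,
\begin{equation}\label{eq:WKB}
R(e^{i\theta/\eps}u)\sim e^{i\theta/\eps}\sum_{l\geq0}\eps^{l+1}\big(-\sigma^{-1}(D-\lambda)\big)^l\sigma^{-1}u\qquad(\eps\to0),
\end{equation}
and this expansion may be differentiated. To see this, let $u_N$ be the sum of the first $N$ terms. Then $(D-\lambda)u_N=e^{i\theta/\eps}(u+\eps^Nu_N')$ with $u'_N$ independent of $\eps$. Hence $R(e^{i\theta/\eps}u)-u_N=-Pu_N-\eps^NR(e^{i\theta/\eps}u'_N)$. The first term is $O(\eps^\infty)$ by nonstationary phase, and the second is $O(\eps^{N-s})$ in the Sobolev space $H^s$.

Let the operators in the next formula act on the first variable of $C$, and put
\[
W_l(x)=\Big(\big(-\sigma^{-1}(D-\lambda)\big)^l\sigma^{-1}Q(v)C\Big)(x,x).
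\]
The finite rank terms in (D1) do not affect \eqref{eq:rigid}, and we drop them. The variation of the first factors in $C_0$ is then given by \eqref{eq:WKB}. That of the second factors is the adjoint of the same expression for $\overline{v_\eps}$, which amounts to replacing $\sigma$ by $-\sigma$. Therefore
\begin{equation}\label{eq:Cdot}
\dot C_0\sim-e^{i\theta/\eps}\sum_{l\geq0}\eps^{l+1}\big(W_l-(-1)^lW_l^*\big).
\end{equation}
In case (B), the first derivatives of $\dot C$ and the variation of the frame are bounded. The leading term of $\dot T_j$ thus comes from the connection, and \eqref{eq:BG} gives
\begin{equation}\label{eq:Tdot}
\dot T_j=\frac{i}{4\eps}e^{i\theta/\eps}\,d\theta\,v(e_j)\,C_0+O(1).
\end{equation}

Now let $\mathcal L$ be a linear map of finite rank with $\mathcal L(v_\eps)=\eps^s(e^{i\theta/\eps}G+o(1))$ locally uniformly, where $G$ is continuous. Over a compact set, $\eps^{-s}\mathcal L(v_\eps)$ tends weakly to zero in $L^2$ and stays in a finite-dimensional space. It therefore tends to zero in norm, and $G=0$. Applying this to \eqref{eq:Cdot}, term after term, and to \eqref{eq:Tdot}, we obtain two rules from \eqref{eq:rigid}.
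\begin{enumerate}
\item[(R1)] If $O_r\equiv0$, then $\tr_\Sigma\big(e_I(W_l-(-1)^lW_l^*)\big)=0$ for all $l\geq0$ and $|I|=r$.
\item[(R2)] In case (B), if an observable of the form $\re\tr\sum_jG_jT_j$ vanishes identically, then $\re\tr\sum_jG_j\,\xi\,v(e_j)\,C_0=0$ at $x_0$.
\end{enumerate}
In both rules, $x_0$, $\xi$ and the frame are arbitrary.

\emph{Step 3. In case {\rm(A)}, $C_0\equiv0$.}
Condition (D3) says that $\int\tr(iv\,C_0)\,d\mu_g=0$ for all $v$, that is, $O_1\equiv0$. At $x_0$ we have $W_0=-\xi aC_0$, so that $W_0-W_0^*=-\{\xi a,C_0\}$. If $O_r\equiv0$ and $r+2\leq n$, then (R1) with $\xi=e_{r+1}$ and $a=e_{r+2}$ yields $O_{r+2}\equiv0$. Hence $O_r\equiv0$ for all odd $r$. This proves $C_0\equiv0$ if $n$ is odd. It also does so if $n$ is even and $\lambda=0$, since $C_0$ then anticommutes with $\omega$.

Let $n$ be even and $\lambda\neq0$. We know that $C_0$ is even. Let $\tau_X$ be the odd part of $T_X$. Since $T_X+T_X^*=\nabla_XC_0$ is even, $\tau_X^*=-\tau_X$. By \eqref{eq:traceT}, $\sum e_j\tau_j=\lambda C_0$. In $W_1$, the terms in which the derivative falls on $\sigma^{-1}v$ are even. Using $\xi e_j\xi=e_j-2\xi_j\xi$ and $e_ja=-ae_j-2a_j$, we find at $x_0$
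\[
W_1^{\rm odd}=i\Big(\sum_j\xi e_j\xi a\,\tau_j+\lambda aC_0\Big)=-2i(\xi a\,\tau_\xi+\tau_a).
\]
By (R1), the odd part of $W_1+W_1^*$ vanishes. This means that $[\xi a,\tau_\xi]+2\tau_a=0$, and in particular
\begin{equation}\label{eq:tau}
[e_je_k,\tau_j]=-2\tau_k\qquad(j\neq k).
\end{equation}
The image of $[e_je_k,\cdot\,]$ is spanned by the monomials that contain exactly one of $e_j,e_k$. As $j\neq k$ is arbitrary, only $e_k$ and its complementary monomial can occur in $\tau_k$. So $\tau_k=e_ks_k$ with $s_k\in\operatorname{span}(1,\omega)\otimes\End(E)$. Because $[e_je_k,e_j]=2e_k$, equation \eqref{eq:tau} becomes $s_j=-s_k$ for all $j\neq k$. Since $n\geq3$, all $s_k$ vanish, and so does $\lambda C_0$.

\emph{Step 4. In case {\rm(B)}, $C_0\equiv0$.}
By \eqref{eq:BG}, condition (D3) says that $\re\tr(e_jT_k+e_kT_j)=0$ for all $j,k$. Thus $O'\equiv0$ and, by \eqref{eq:traceT}, $\lambda O_0\equiv0$. Apply (R2) to $O'$ with $\xi=e_3$ and $v(x_0)=e_1\otimes e_1-e_2\otimes e_2$. Since $e_2e_3e_1-e_1e_3e_2=2e_1e_2e_3$ is Hermitian, we obtain $O_3\equiv0$.

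Suppose that $O_r\equiv0$, where $r\equiv0,3$ mod $4$ and $r+4\leq n$. Let $e_I=e_5\cdots e_{r+4}$, which is Hermitian. For $\xi=e_1$ and $v(x_0)=e_3\otimes e_4+e_4\otimes e_3$ we have at $x_0$
\[
W_0-W_0^*=-\tfrac i2(Z+Z^*),\qquad Z=e_1(e_4T_3+e_3T_4).
\]
So (R1) gives $O''_r\equiv0$. Now apply (R2) to $O_r''$ with $\xi=e_2$ and $v(x_0)=e_3\otimes e_3-e_4\otimes e_4$. Since
\[
e_Ie_1(e_4e_2e_3-e_3e_2e_4)=2e_1\cdots e_{r+4}
\]
is Hermitian, we obtain $O_{r+4}\equiv0$. Hence $O_r\equiv0$ for all $r\equiv3$ mod $4$, and also for all $r\equiv0$ mod $4$ if $\lambda\neq0$.

The other degrees are handled by the symmetries. If $|I|\equiv1,2$ mod $4$, then $\tr(e_IC_0)$ is imaginary, so it vanishes whenever $e_IC_0$ commutes with $J$.
\begin{itemize}
\item If $n$ is even, this disposes of $r\equiv1,2$ mod $4$. If in addition $\lambda=0$, then $C_0$ anticommutes with $\omega$, and all even degrees vanish.
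\item If $n\equiv3$ mod $4$, or if $n\equiv1$ mod $4$ and $\lambda=0$, it disposes of $r\equiv1$ mod $4$. So all odd degrees vanish.
\item If $n\equiv1$ mod $4$ and $\lambda\neq0$, the degrees $r\equiv1$ mod $4$ are complementary to degrees divisible by $4$. Again all odd degrees vanish.
\end{itemize}
In each case $C_0\equiv0$.

\emph{Step 5. The contradiction.}
By (D2) there is $y\in\Omega$ with $C(\cdot,y)\not\equiv0$. The columns of $C(\cdot,y)$ solve $D^2\psi=\lambda^2\psi$ on the connected set $\Omega$. By Aronszajn's strong unique continuation theorem \cite{Aronszajn}, they cannot all vanish to infinite order at $y$. So there is a least integer $m$ such that some derivative of $C$ of order $m$ is nonzero at some point $(x_0,x_0)$ of the diagonal. By Steps 3 and 4, $m\geq1$.

Use normal coordinates and a radially parallel frame at $x_0$. All derivatives of $C$ of order less than $m$ vanish along the whole diagonal. The Taylor polynomial of degree $m$ at $(x_0,x_0)$ is therefore of the form $f(x-y)$, with $f\neq0$ homogeneous. From $C(x,y)^*=C(y,x)$ we get $f^*=(-1)^mf$. The Dirac equation gives $D_0f=0$, where $D_0=\sum e_j\partial_j$, and taking adjoints gives the second equation in \eqref{eq:monogenic}. In particular $f$ is harmonic.

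The first possibly nonzero Taylor term of $Q(v)C(\cdot,x_0)$ is a harmonic homogeneous polynomial $h$ of degree $l$, namely
\begin{align*}
\text{(A)}\quad&h=iaf,&&l=m,&&D_0h=-2i\,\partial_af,\\
\text{(B)}\quad&h=-\tfrac12\textstyle\sum_jv(e_j)\partial_jf,&&l=m-1,&&D_0h=\textstyle\sum_{j,k}v_{jk}\partial_j\partial_kf,
\end{align*}
with $v$ evaluated at $x_0$. In $W_l(x_0)$ all derivatives must fall on $h$. So $W_l(x_0)$ is the value at the origin of the polynomial $(i\xi+D_0)^{-1}h$. On harmonic polynomials $(i\xi+D_0)^2=1-2i\partial_\xi$, and hence $(i\xi+D_0)^{-1}=(i\xi+D_0)\sum_s(2i\partial_\xi)^s$. It follows that
\[
W_l(x_0)=(2i)^l\,l!\,i\xi h(\xi)+(2i)^{l-1}(l-1)!\,(D_0h)(\xi),
\]
where the second term is absent for $l=0$. Since all $O_r$ vanish, (R1) gives $W_l=(-1)^lW_l^*$. We make this explicit, evaluating all polynomials at $\xi$.

In case (A), with $\kappa=-(2i)^l(l-1)!$,
\[
W_l=\kappa\,(l\,\xi af+\partial_af),\qquad W_l^*=\kappa\,(-l\,f\xi a+\partial_af).
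\]
This gives \eqref{eq:symbol} with $q_a=f$, first for real $a\perp\xi$ and then for complex $a$ by linearity.

In case (B) with $l\geq1$, and with $\kappa=(2i)^{l-1}(l-1)!$,
\[
W_l=\kappa\Big(l\sum_j\xi v(e_j)\,\partial_jf+D_0h\Big),\qquad
W_l^*=\kappa\Big(-l\sum_j(\partial_jf)\,\xi v(e_j)+D_0h\Big).
\]
For $l=0$ we have $W_0-W_0^*=-\frac i2\sum_j\{\xi v(e_j),\partial_jf\}$. The resulting identities are linear in $v(x_0)$, so they hold for complex trace-free tensors that annihilate $\xi$. Taking $a\otimes a$, with $a$ as in Lemma \ref{l:algebra}, gives \eqref{eq:symbol} with $q_a=\partial_af$.

Finally, $\End(\Sigma_{x_0}M)$ is $\Cl_n$ for even $n$ and a two-sided ideal of $\Cl_n$ for odd $n$. We apply Lemma \ref{l:algebra} to $f$, in case (A) to each of its matrix entries with respect to a basis of $E_{x_0}$. We find $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
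Sort the pairs $(p,\lambda)$ according to the dimension of the eigenspace and to whether $\lambda=0$. Each class is covered by countably many neighbourhoods as in \eqref{eq:chart}, centred at pairs $(p_0,\lambda_0)$ of the same class. For a pair of the class in such a neighbourhood, $K=\operatorname{im}P_p$ by equality of dimensions, and $\cS(K)=V_p\,\cS(K_0)V_p^*$.

Fix such a neighbourhood, a ball $\Omega\subset U$ and an orthonormal basis $(u_b)$ of $K_0$. For $w\in\cS(K_0)$, put $\varphi_b=V_pu_b$ and $\chi_b=\frac12V_pwu_b$. The restrictions to $\Omega$ form a test family, and $C$ is the kernel of $V_pwV_p^*$. If $\lambda$ is not transversal, there is $w\neq0$ with $\tr\big(Q(v)V_pwV_p^*\big)=0$ for all $v$. This is (D3). Condition (D1) follows by differentiating $\psi=P_p\psi$ and using \eqref{eq:Pdot}, which gives $\dot\psi+RQ(v)\psi\in K$. Condition (D2) holds because restriction to $\Omega$ is injective on $K$, by unique continuation. So $(p,w)$ is degenerate, and Proposition \ref{p:key} applies.
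\end{proof}

\section{Multiplicities and zero modes}\label{s:mult}

In this section, we show that the dimension counts of von Neumann and Wigner, as listed in \eqref{eq:table}, are valid for Dirac operators.

\begin{theorem}\label{t:strata}
The following statements hold in both cases {\rm(A)} and {\rm(B)}.
\begin{enumerate}
\item Let $p_0\notin\cE$, and let $K_0$ be the eigenspace of a nonzero eigenvalue of $D_{p_0}$. The parameters near $p_0$ for which this eigenvalue does not split form a submanifold of codimension exactly $\dim\cS(K_0)-1$. Those for which the kernel keeps its dimension form a submanifold of codimension exactly $\dim\cS(\ker D_{p_0})$.
\item The set of all $p\in\cP$ for which $D_p$ has a nonzero eigenvalue with $\dim\cS(K)\geq N+1$ has codimension at least $N$. So does the set of all $p$ with $\dim\cS(\ker D_p)\geq N$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any eigenspace $K_0$ of $D_{p_0}$, consider $F(p)=V_p^*D_pV_p\in\cS(K_0)$. Since $D_{p_0}$ is scalar on $K_0$, the differential of $F$ at $p_0$ is $v\mapsto PQ(v)P$, which is onto. The eigenvalue does not split exactly when the trace-free part of $F(p)$ vanishes. If $K_0$ is the kernel, it keeps its dimension exactly when $F(p)=0$. This proves (1).

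For (2), sort the pairs $(p,\lambda)$ with $p\notin\cE$ as in the proof of Theorem \ref{t:main}. The parameters in question are then covered by countably many of the submanifolds from (1), each of codimension at least $N$. The remaining ones lie in $\cE$, which has infinite codimension.
\end{proof}

\begin{corollary}\label{c:simple}
In both cases {\rm(A)} and {\rm(B)}, all nonzero eigenvalues of $D_p$ are simple for a residual set of $p\in\cP$. The same holds at every point of a generic family of dimension at most
\begin{itemize}
\item $1$, in case {\rm(B)} with $n\equiv0,6,7$ mod $8$,
\item $2$, in case {\rm(A)}, and in case {\rm(B)} with $n\equiv1,5$ mod $8$,
\item $4$, in case {\rm(B)} with $n\equiv2,3,4$ mod $8$.
\end{itemize}
\end{corollary}

\begin{proof}
For $k\geq2$, table \eqref{eq:table} gives $\dim\cS(K)-1\geq2$, $3$ and $5$ respectively. Apply Theorem \ref{t:strata} and Lemma \ref{l:sard}.
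\end{proof}

\begin{corollary}\label{c:minimal}
In both cases {\rm(A)} and {\rm(B)}, the set $\cP_{\min}$ of parameters with minimal kernel is open and dense. Its complement has codimension at least the number $\nu$ in \eqref{eq:table}, and $\cP_{\min}$ is $(\nu-2)$-connected.

In particular, for any fixed metric and a generic unitary connection, the twisted Dirac operator is invertible if $n$ is odd, and $D_p^+$ is injective or surjective if $n$ is even.
\end{corollary}

\begin{proof}
The dimension of the kernel is upper semicontinuous, so $\cP_{\min}$ is open. The codimension bound is Theorem \ref{t:strata}, and density follows from Lemma \ref{l:sard} because $\nu\geq1$. Let $0\leq s\leq\nu-2$. A map $\mathbb S^s\to\cP_{\min}$ is homotopic to a smooth one, which extends to a smooth map from the $(s+1)$-ball to the convex set $\cP$. By Lemma \ref{l:sard}, an arbitrarily small perturbation of the extension lies in $\cP_{\min}$. By openness, its boundary values are homotopic in $\cP_{\min}$ to the original map.
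\end{proof}

\begin{remark}\rm
\noindent\begin{enumerate}
\item In case (B), the density of $\cP_{\min}$ is the theorem of \cite{ADH1,ADH2}, obtained here for $n\geq 3$ without surgery. Its connectedness for $n=4$ and $U=M$ is due to \cite{AD}. The notion of codimension in \cite{AD} asks for a single submanifold near each point, and is stronger than ours.
\item The map $F$ in the proof of Theorem \ref{t:strata} is open at $p_0$. So if $\eta\notin\cE$, a nonzero eigenvalue of $D^\eta$ of multiplicity $k$ can be deformed into any $k$ sufficiently close real numbers by a small change of $\eta$ inside $U$. At such a potential, no single nonzero eigenvalue obeys a diamagnetic or a paramagnetic inequality, even locally.
\item Theorem \ref{t:main} treats one eigenvalue at a time. We do not claim that distinct eigenvalues can be moved independently, nor that every multiplicity occurs on every manifold.
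\end{enumerate}
\end{remark}

\section{Zeros of eigenspinors}\label{s:zeros}

In this section, we apply Proposition \ref{p:key} to an eigenspinor paired with a Green's function. We speak of the \emph{real case} for (B) with $n\equiv0,6,7$ mod $8$, and of the \emph{quaternionic case} for (B) with $n\equiv2,3,4$ mod $8$. Let $S'$ be the fixed bundle of $J$ in the real case and $S'=S$ otherwise, and let $\rho$ be the real rank of $S'$. In the real case $\rho=2^{\lfloor n/2\rfloor}$ and $n\geq6$. Otherwise $\rho\geq2^{\lfloor n/2\rfloor+1}$. Thus $\rho>n$ in all cases.

\begin{theorem}\label{t:zeros}
In both cases {\rm(A)} and {\rm(B)}, the set of $p$ for which an eigenspinor of a simple nonzero eigenvalue of $D_p$ has a zero has codimension at least $\rho-n$. Consequently, for a residual set of $p\in\cP$, no eigenspinor with nonzero eigenvalue vanishes anywhere on $M$.
\end{theorem}

\begin{proof}
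It suffices to work in one of countably many neighbourhoods as in \eqref{eq:chart}. There the simple eigenvalue $\lambda(p)$ has a normalised eigenspinor $\varphi_p\in\Gamma(S')$ that depends smoothly on $p$. Its eigenspace $K$ is a complex or quaternionic line. So if one nonzero element of $K$ vanishes at $x$, all elements do. In local trivialisations, put $F(p,x)=\varphi_p(x)\in\RR^\rho$. The zeros of $F$ at which $\partial_pF$ is onto project to a set of codimension at least $\rho-n$.

Let $(p,x)$ be any other zero. By \eqref{eq:Pdot}, $\partial_pF(v)=-(RQ(v)\varphi_p)(x)$. Choose $0\neq s\in S'_x$ orthogonal to the image of $\partial_pF$, and let $\chi=R(\delta_xs)$. This section is integrable, smooth away from $x$, and orthogonal to $K$. Since $P(\delta_xs)=0$, we have
\[
(D_p-\lambda)\chi=\delta_xs,\qquad\re\int_M\langle Q(v)\varphi_p,\chi\rangle\,d\mu_g=0\quad\text{for all }v.
\]
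From a fixed countable base, choose a ball $\Omega\subset U$ whose closure does not contain $x$. The pair $(\varphi_p,\chi)$ is defined for all nearby $(p,x,s)$, with $R$ taken at $\lambda(p)$, and its restriction to $\Omega$ is a test family with $w=(x,s)$. In the quaternionic case we add the pair $(J\varphi_p,J\chi)$. We claim that the point under consideration is degenerate.

Condition (D3) and the admissibility of $C$ hold by construction. If $C$ vanished on $\Omega\times\Omega$, it would vanish on $(M\setminus\{x\})^2$ by unique continuation. Integrating it against $\varphi_p$ would then give $\chi=0$, which is false. This proves (D2). For $\varphi_p$, condition (D1) was checked in the proof of Theorem \ref{t:main}. For $\chi$, we differentiate $(D_p-\lambda(p))\chi=(1-P_p)\delta_xs$. By \eqref{eq:Pdot}, $\dot P(\delta_xs)=-PQ(v)\chi$ lies in $K$, so that
\[
\dot\chi=-RQ(v)\chi+\dot\lambda\,R\chi+P\dot\chi .
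\]
The last two terms have finite rank as functions of $v$, which proves (D1).

By Proposition \ref{p:key}, these zeros of $F$ project to a set of infinite codimension. The last assertion now follows from Lemma \ref{l:sard} and Corollary \ref{c:simple}.
\end{proof}

\section{Examples}\label{s:ex}

In this section, we test the results on explicit spectra. We take $U=M$.

\subsection{The round three-sphere}
For $\eta=0$, the eigenspace of $\frac32$ consists of Killing spinors, and it has a basis that is orthonormal at every point. Clifford multiplication by a vector is trace-free, so $\tr(PQ(v)P)=0$ for every magnetic variation $v$. Hence $0\in\cE$ in case (A). The vanishing of this trace also shows that any field that splits the eigenvalue to first order must lower one of its branches. This accounts for the failure of the diamagnetic inequality found in \cite{BGH}, where the branches for the Hopf field are $\frac32\pm t$.

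Now let $\eta$ be the unit Hopf field and $t=\frac12+k$ with $k\geq1$. By \cite[Theorem 5.1]{BGH} and its proof, $\ker D^{t\eta}$ has dimension $k$. It consists of the spinors $u\psi$, where $\psi$ is a fixed unit spinor with $i\eta\psi=-\psi$, and $u$ is a homogeneous polynomial of degree $k-1$ in $\bar z_1,\bar z_2$. For a real function $h$,
\[
\int_{\mathbb S^3}\langle Q(h\eta)u\psi,u'\psi\rangle\,d\mu_g=-\int_{\mathbb S^3}h\,u\,\overline{u'}\,d\mu_g .
\]
The products $u\overline{u'}$ of monomials are linearly independent on the sphere, so the eigenvalue $0$ is transversal. Thus the codimension $k^2$ for $k$ zero modes is attained for every $k$.

\subsection{The flat torus}
For the trivial spin structure on a flat torus, the kernel $K$ of $D$ consists of the parallel spinors. By \eqref{eq:BG}, $PQ(v)P=0$ for every variation of the metric. On the other hand, $e_1e_2e_3$ is a nonzero element of $\cS(K)$. So $\cE$ can be nonempty in case (B) as well, in every dimension $n\geq3$.

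\subsection{Surfaces}
Theorem \ref{t:main} fails for $n=2$. On a surface of genus $\gamma\geq2$, conformal changes and diffeomorphisms isotopic to the identity preserve the dimension of the kernel. The map $v\mapsto PQ(v)P$ on the kernel therefore has rank at most $6\gamma-6$. A hyperelliptic surface has a spin structure with $k=\lfloor\frac{\gamma+1}2\rfloor$, see \cite{BS}, and for large $\gamma$ we have $\dim\cS(K)=k(k-1)>6\gamma-6$. Then $\cE$ contains all metrics over a point of Teichm\"uller space. A family with $6\gamma-6$ parameters that crosses this set transversally cannot be perturbed off it.

\end{document}
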